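\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\fe}{\mathsf{e}}
\newcommand{\fm}{\mathsf{m}}

\begin{document}

\title{Fusion products and Schur log--concavity in type $F_4$}
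\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lie g$ be the complex simple Lie algebra of type $F_4$. We prove that the fusion square of an irreducible $\lie g$--module $V(\kappa)$ is the local Weyl module of weight $2\kappa$ truncated at $t^2$. We also prove that the fusion product $V(\lambda')*V(\mu')$ maps onto $V(\lambda)*V(\mu)$ whenever the two pairs of dominant weights have the same sum and $\lambda',\mu'$ lie on the segment from $\lambda$ to $\mu$. This establishes Okounkov's Schur log--concavity in type $F_4$, and more generally the conjecture of Chari, Fourier and Sagaki along every line in the weight lattice. Both results follow from a criterion, valid in all types, on the anticanonical sections of the square of the flag variety.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\lie g$ be a finite--dimensional complex simple Lie algebra with current algebra $\lie g[t]$, and let $V(\lambda)$ be the irreducible $\lie g$--module with highest weight $\lambda\in P^+$. Feigin and Loktev \cite{FL} introduced a graded $\lie g[t]$--module $V(\lambda)*V(\mu)$, the fusion product, whose underlying $\lie g$--module is $V(\lambda)\otimes V(\mu)$. All fusion products with a given value of $\lambda+\mu$ are quotients of one local Weyl module. They are therefore a natural tool for comparing tensor products, and in particular for the following problem of Chari, Fourier and Sagaki \cite{CFS}.

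\begin{conj}
Suppose that $\lambda,\mu,\lambda',\mu'\in P^+$ satisfy $\lambda+\mu=\lambda'+\mu'$ and
$$\min\{\lambda(h_\alpha),\mu(h_\alpha)\}\le\min\{\lambda'(h_\alpha),\mu'(h_\alpha)\}$$
for every positive root $\alpha$. Then $V(\lambda)\otimes V(\mu)$ is a quotient of $V(\lambda')\otimes V(\mu')$.
\end{conj}

The case $\lambda'=\mu'$ says that $\lambda\mapsto V(\lambda)$ is log--concave, and it goes back to Okounkov \cite{Ok}. In type $A$ this case is a theorem of Lam, Postnikov and Pylyavskyy \cite{LPP}, and the whole conjecture was proved by Speyer \cite{Sp}; see \cite{LN} for extensions. Barth and Kus \cite{BK} treated rank two by means of fusion products, under extra hypotheses in type $G_2$. The inclusions known for the larger exceptional algebras concern special weights. Venkatesh \cite{Ve} obtained a family of them by identifying certain fusion products with Demazure modules. His argument for two irreducible factors needs a cominuscule weight, and $F_4$ has none. Biswal and Gaussent \cite{BG} assume that in each pair one weight is large compared with the other. Okounkov's inclusion is also known in all types on the level of saturated supports \cite[Proposition 1.3]{GJ}.

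Our main result holds for arbitrary dominant weights of $F_4$. We write $W(\nu)$ for the largest quotient of the local Weyl module of weight $\nu$ on which $\lie g\otimes t^2\C[t]$ acts by zero.

\begin{thm*}
Let $\lie g$ be of type $F_4$.
\begin{enumerate}
\item[(i)] For every $\kappa\in P^+$ we have $V(\kappa)*V(\kappa)\cong W(2\kappa)$ as graded $\lie g[t]$--modules.
\item[(ii)] Let $\lambda,\mu\in P^+$, and let $\lambda',\mu'$ be weights on the segment from $\lambda$ to $\mu$ with $\lambda'+\mu'=\lambda+\mu$. Then there is a surjective map of graded $\lie g[t]$--modules
$$V(\lambda')*V(\mu')\to V(\lambda)*V(\mu)\to0.$$
\end{enumerate}
\end{thm*}

Part (i) proves, for two equal factors in type $F_4$, E.~Feigin's conjecture on the defining relations of fusion products (see \cite{FFL}) and the conjecture on truncated Weyl modules recorded in \cite{KL}. Part (ii) has the following application; a version with any number of factors is Theorem \ref{schur}.

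\begin{thm*}
Let $\lie g$ be of type $F_4$. If $\lambda,\mu,\kappa\in P^+$ and $\lambda+\mu=2\kappa$, then $V(\lambda)\otimes V(\mu)$ is a direct summand of $V(\kappa)\otimes V(\kappa)$.
\end{thm*}

We do not prove the whole conjecture of \cite{CFS} for $F_4$: pairs $(\lambda',\mu')$ off the segment are not covered. We make no claim about type $E$.

The proof is geometric. Let $X$ be the flag variety and $N$ its dimension. The dual of $V(\lambda)*V(\mu)$ is the space of leading terms, along the diagonal, of the sections of a line bundle on $X\times X$. This filtration is familiar from Wahl's conjecture \cite{Ku,Ha}; see also \cite{Fo} for the dual fusion algebra and its relation to Schur positivity. We show that (i) and (ii) hold for any $\lie g$ for which the anticanonical sections vanishing to order $N$ along the diagonal generate a log canonical ideal. The hypothesis is a characteristic zero form of a conjecture of Lakshmibai, Mehta and Parameswaran \cite{LMP}, which was proved in types $A$ and $C$ in \cite{LT,Th} and in type $G_2$, for $p\ge11$, in \cite{Ha}. We verify the hypothesis for $F_4$ with an explicit product of eight sections. The verification is done by hand.

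Section \ref{prelim} fixes notation and lists the facts that we quote. Section \ref{weyl} describes fusion products through leading terms. The criterion is stated and proved in Section \ref{fusion}, and its hypothesis is checked for $F_4$ in Section \ref{ffour}. Section \ref{appl} contains the application to Schur positivity.

\section{Preliminaries}\label{prelim}

\subsection{}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be simple of rank at least two, and put $\lie b=\lie h\oplus\lie n^+$. We denote the simple roots by $\alpha_i$, the fundamental weights by $\omega_i$, their sum by $\rho$, the highest root by $\theta$ and the weight lattice by $P$. Fix a Chevalley basis with root vectors $x^\pm_\alpha$ and coroots $h_\alpha$, and write $x_i^\pm=x^\pm_{\alpha_i}$. Let $v_\lambda$ be a highest weight vector of $V(\lambda)$.

Let $G$ be the simply connected group of $\lie g$, with subgroups $\mathbf B$, $T$, $N^\pm$ corresponding to $\lie b$, $\lie h$, $\lie n^\pm$. Put $X=G/\mathbf B$, with base point $o$, and $N=\dim X$. The line bundle $L_\lambda$ is normalized so that $H^0(X,L_\lambda)=V(\lambda)^*$ for $\lambda\in P^+$, a functional $\psi$ being identified with the function $g\mapsto\psi(gv_\lambda)$. The anticanonical bundle is $L_{2\rho}$.

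\subsection{}\label{facts}
We follow \cite{KM} for the terms klt and log canonical. If $w$ is a divisorial valuation over a smooth variety, $\ld(w)$ denotes its log discrepancy. A non--zero ideal sheaf $\lie a$ is log canonical if $w(\lie a)\le\ld(w)$ for all $w$. We shall use the following results over $\C$.
\begin{enumerate}
\item[(a)] Let $Y$ be smooth and projective. If $(Y,\Theta)$ is klt, $K_Y+\Theta\sim_\Q0$ and $\Theta$ is big, then $Y$ is of Fano type and its Cox ring is finitely generated \cite[Corollary 1.3.2]{BCHM}.
\item[(b)] A klt variety with Cartier canonical divisor is Cohen--Macaulay, and its local rings in codimension two are regular or rational double points \cite[Chapters 4, 5]{KM}. The minimal resolution $\widetilde S$ of a rational double point is obtained by repeatedly blowing up singular points, and $H^1(\widetilde S,\cO)=0$. If the residue field is algebraically closed, the exceptional curves are projective lines of self--intersection $-2$ \cite{Li}.
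\item[(c)] If $(Z,\overline Z)$ is log canonical and $\overline Z$ is a reduced divisor, then $\overline Z$ is regular or nodal at each of its points of codimension one \cite[2.31, 2.32]{Ko}. At such a point the maximal ideal of the local ring equals the Jacobson radical of its normalization.
\item[(d)] A derivation which preserves an ideal preserves its radical, and every derivation preserves the ideal of the singular locus \cite{Se}. Hence the derivations of a rational double point lift to the minimal resolution.
\end{enumerate}

\subsection{}\label{tau}
Let $K$ be a field of characteristic $p>0$. For $g\in K[x_1,\dots,x_n]$ let $\tau(g)$ be the coefficient of $(x_1\cdots x_n)^{p-1}$ in $g^{p-1}$. The second part of the next lemma is Glynn's congruence \cite{Gl}.

\begin{lem}
\begin{enumerate}
\item[(i)] If $h$ has no constant term and $g\equiv g'\pmod h$, then $\tau(hg)=\tau(hg')$.
\item[(ii)] If $g_1,\dots,g_n$ have degree at most one, then $\tau(g_1\cdots g_n)=\det(\partial g_i/\partial x_j)^{p-1}$.
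\end{enumerate}
\end{lem}

\begin{proof}
In (i) the two $(p-1)$--st powers differ by a multiple of $h^p$, and each monomial of such a multiple has an exponent at least $p$. In (ii) the constant terms do not contribute. By (i) we may add a multiple of one form to another. This reduces us to a diagonal matrix or to a matrix with a zero row.
\end{proof}

\section{Weyl modules and leading terms}\label{weyl}

\subsection{}
For $\nu\in P^+$, the truncated Weyl module $W(\nu)$ is the graded module for $\lie g\otimes\C[t]/(t^2)$ generated by a vector $w_\nu$ of grade zero, with relations
$$\lie n^+w_\nu=0,\qquad(\lie b\otimes t)w_\nu=0,\qquad hw_\nu=\nu(h)w_\nu\ \ (h\in\lie h),\qquad(x_i^-)^{\nu(h_{\alpha_i})+1}w_\nu=0.$$
It is a quotient of the local Weyl module of \cite{CP}, so it is finite--dimensional.

Let $\lie g[t]$ act on $V(\lambda)\otimes V(\mu)$ by evaluation at $0$ on the first factor and at $1$ on the second. Let $F^d$ be the subspace obtained from $v_\lambda\otimes v_\mu$ by applying the elements of grade at most $d$ in the enveloping algebra. The fusion product is $V(\lambda)*V(\mu)=\bigoplus_dF^d/F^{d-1}$. Any other two distinct evaluation points give an isomorphic module, by an affine change of $t$. The fusion product is a quotient of $W(\lambda+\mu)$.

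\subsection{}
For $\lambda,\mu\in P$ and $d\in\Z$, let $H_d(\lambda,\mu)$ be the space of sections of $L_\lambda\boxtimes L_\mu$ on $X\times X$ which vanish to order at least $d$ along the diagonal. For $d\ge0$ put
$$\Gamma_d(\nu)=H^0(X,S^d\Omega_X\otimes L_\nu).$$
We regard its elements as functions of $(g,x)\in G\times\lie g/\lie b$. The {\em leading term} of $\psi\in H_d(\lambda,\mu)$ is the element
$$(g,x)\mapsto\tfrac1{d!}\,\psi(gv_\lambda\otimes gx^dv_\mu)$$
of $\Gamma_d(\lambda+\mu)$. Let $\Gamma_d(\lambda,\mu)\cong H_d(\lambda,\mu)/H_{d+1}(\lambda,\mu)$ be the space of these leading terms. Leading terms are multiplicative. Exchanging the two copies of $X$ multiplies them by $(-1)^d$, and so
\begin{equation}\label{flip}
\Gamma_d(\lambda,\mu)=\Gamma_d(\mu,\lambda).
\end{equation}

\subsection{}\label{dual}
These spaces describe the fusion products as quotients of the Weyl module.

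\begin{lem}
Let $\nu\in P^+$. There is an injective map $W(\nu)[d]^*\to\Gamma_d(\nu)$ which carries the subspace $(V(\lambda)*V(\mu))[d]^*$ onto $\Gamma_d(\lambda,\mu)$, for all $\lambda,\mu\in P^+$ with $\lambda+\mu=\nu$.
\end{lem}

\begin{proof}
The space $W(\nu)[d]$ is spanned by the vectors $g(x\otimes t)^dw_\nu$ with $g\in G$ and $x\in\lie g$, and these depend on $x$ only modulo $\lie b$. Hence sending $\phi$ to the function $\frac1{d!}\phi(g(x\otimes t)^dw_\nu)$ is an injective map to $\Gamma_d(\nu)$. Similarly $F^d$ is spanned by the vectors $gv_\lambda\otimes gx^jv_\mu$ with $j\le d$, so its annihilator is $H_{d+1}(\lambda,\mu)$. The functionals on $F^d/F^{d-1}$ are thus given by the sections $\psi\in H_d(\lambda,\mu)$, and our map sends such a functional to the leading term of $\psi$.
\end{proof}

\section{Fusion product structure}\label{fusion}

\subsection{}\label{lcprop}
Let $\lie a$ be the ideal sheaf on $X\times X$ generated by the sections in $H_N(2\rho,2\rho)$. Here is the general form of the main theorem.

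\begin{thm}\label{main}
Assume that $\lie a$ is log canonical.
\begin{enumerate}
\item[(i)] For $\kappa\in P^+$ and $d\ge0$ we have $\Gamma_d(\kappa,\kappa)=\Gamma_d(2\kappa)$. Hence $V(\kappa)*V(\kappa)\cong W(2\kappa)$.
\item[(ii)] Let $\lambda,\mu\in P^+$ and suppose that $\lambda-\mu=k\eta$ with $\eta\in P$ and $k\ge1$. For $0\le j\le k$ and $d\ge0$ we have $\Gamma_d(\lambda,\mu)\subset\Gamma_d(\lambda-j\eta,\mu+j\eta)$. Hence there is a surjective map of graded $\lie g[t]$--modules
$$V(\lambda-j\eta)*V(\mu+j\eta)\to V(\lambda)*V(\mu)\to0.$$
\end{enumerate}
\end{thm}

The first theorem of the introduction follows from Theorem \ref{main} and the next proposition, which is proved in Section \ref{ffour}.

\begin{prop}
If $\lie g$ is of type $F_4$, then $\lie a$ is log canonical.
\end{prop}

In the rest of this section $\lie g$ is arbitrary and $\lie a$ is assumed to be log canonical.

\subsection{}\label{rees}
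Let $\Lambda$ be a subgroup of $P\times P$ which contains the diagonal subgroup $\Lambda_0$. Form the Rees algebra
$$R_\Lambda=\bigoplus_{(\lambda,\mu)\in\Lambda,\ d\in\Z}H_d(\lambda,\mu)\,\eps^{-d},\qquad\text{so that}\qquad R_\Lambda/\eps R_\Lambda=\bigoplus_{(\lambda,\mu)\in\Lambda,\ d\ge0}\Gamma_d(\lambda,\mu).$$
Both rings are domains. Put $Z=Z_\Lambda=\Spec R_\Lambda$ and $\overline Z=\{\eps=0\}$. Let $Z^\circ\subset Z$ be the open set on which the elements of $H_0(\rho,\rho)$ do not all vanish.

Since $L_\rho\boxtimes L_\rho$ is ample, $Z^\circ$ is a torsor, under the torus with character group $\Lambda$, over the deformation $\mathcal D$ of $X\times X$ to the normal cone of the diagonal. If $x_i$ and $x'_i$ are the same local coordinates on the two copies of $X$, then
\begin{equation}\label{coords}
x_i,\qquad(x_i'-x_i)/\eps,\qquad\eps
\end{equation}
are local coordinates on $\mathcal D$. The fiber of $\mathcal D$ at $\eps=0$ is the tangent bundle of $X$. Therefore
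\begin{equation}\label{open}
\cO(\overline Z\cap Z^\circ)=\bigoplus_{(\lambda,\mu)\in\Lambda,\ d\ge0}\Gamma_d(\lambda+\mu).
\end{equation}

The following lemma is a variant of the results of \cite{GOST,KO} on Cox rings.

\begin{lem}
The scheme $Z$ is a klt variety with trivial canonical divisor, $Z\setminus Z^\circ$ has codimension at least two, and $(Z,\overline Z)$ is log canonical. In particular $\overline Z$ is Cohen--Macaulay, and it is regular or nodal in codimension one.
\end{lem}

\begin{proof}
Let $\pi:Y\to X\times X$ be the blow--up of the diagonal, with exceptional divisor $E$. Let $D_1$ be the divisor of a general section in $H_N(2\rho,2\rho)$, and let $D_0$ be one half of a general member of $|-2K_{X\times X}|$. By hypothesis and Bertini's theorem, $(X\times X,D_1)$ is log canonical and $(X\times X,D_0)$ is klt. Put
$$\Theta_c=\pi^*\bigl((1-c)D_1+cD_0\bigr)-(N-1)E,$$
so that $K_Y+\Theta_c\sim_\Q0$. Then $\Theta_0\ge E$ and $(Y,\Theta_0)$ is log canonical. For small rational $c>0$ the divisor $\Theta_c$ is effective and big, and $(Y,\Theta_c)$ is klt.

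The ring $R_\Lambda$ is the part of the Cox ring of $Y$ graded by the subgroup $\Lambda\oplus\Z E$, so it is finitely generated by \ref{facts}(a). It is the ring of functions on the corresponding torsor $Z^1\to Y$. The subgroup contains an ample class, so $Z^1$ is open in $Z$, and it lies in $Z^\circ$. Its complement has codimension at least two, because $Z$ is normal and has the same functions as $Z^1$. The subgroup also contains $K_Y$, so $K_Z$ is trivial.

Compactify $Z^1$ to a $(\mathbb P^1)^n$--bundle over $Y$, with boundary the sum of the fiberwise toric boundary and the pull--back of $\Theta_c$. This pair is log canonical and its log canonical class is $\Q$--linearly trivial. It has the same log discrepancies as $(Z,\Theta_{c,Z})$, where $\Theta_{c,Z}$ is the closure of the pull--back of $\Theta_c$, since both are read off from the same pluricanonical form. Taking $c=0$ shows that $(Z,\overline Z)$ is log canonical.

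For $c>0$, a valuation $w$ of log discrepancy zero for this pair is toric along the fibers. It is thus given by a non--zero linear form $\ell$ on the grading group. If $w$ has a center on $Z$, then $\ell$ is non--negative on effective classes, hence positive on the big class $-K_Y$. So $w(\Theta_{c,Z})>0$. It follows that $Z$ is klt. The last assertion now follows from \ref{facts}(b),(c).
\end{proof}

\subsection{}\label{nodiv}
The main step concerns the lattice $\Lambda_0$. The symmetry between the two factors provides many vector fields on $Z_{\Lambda_0}$, and these rule out divisors of $\overline Z$ outside $Z^\circ$.

\begin{prop}
If $\Lambda=\Lambda_0$, then $\overline Z\setminus Z^\circ$ has codimension at least two in $\overline Z$.
\end{prop}

\begin{proof}
Suppose that $D\subset\overline Z\setminus Z^\circ$ is irreducible of codimension two in $Z$. Let $O$ be the strict henselization of the local ring of $Z$ at $D$, let $S=\Spec O$, and let $S^\circ$ be the complement of the closed point. Then $S^\circ$ maps to $Z^\circ$. Let $y:S^\circ\to X$ be the projection to the first factor, and let $\widetilde S\to S$ be the minimal resolution; see \ref{facts}(b). Every coherent quotient of a free sheaf on $\widetilde S$ has vanishing $H^1$.

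\smallskip\noindent{\em Step 1: vector fields.}
Exchanging the two copies of $X$ and changing the sign of $\eps$ defines an involution $\sigma$ of $R_{\Lambda_0}$. It is the identity modulo $\eps$. Hence it acts on $O$, the second projection is $y\sigma$, and $O=O^\sigma\oplus\eps O^\sigma$. Accordingly, multiplication by $\eps$ maps the invariant part of $H^1(S^\circ,\cO)$ isomorphically onto the anti--invariant part. In particular,
\begin{equation}\label{odd}
\text{every class in $H^1(S^\circ,\cO)$ which is killed by $\eps$ is anti--invariant.}
\end{equation}

Let $\cA=G\times_{\mathbf B}\lie g/\lie n^+$. This is the Atiyah bundle of the torsor $G/N^+\to X$; it is generated by global sections, and there is an exact sequence $0\to\lie h\otimes\cO\to\cA\to T_X\to0$. For $\zeta\in H^0(S^\circ,y^*T_X)$ let $\delta(\zeta)\in\lie h\otimes H^1(S^\circ,\cO)$ be the obstruction to lifting $\zeta$ to $y^*\cA$.

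The two components of $(\zeta,\sigma\zeta)$ agree modulo $\eps$. By \eqref{coords}, this pair is a section of the pull--back of the tangent bundle of $\mathcal D$ which kills $\eps$. The torsor $Z^\circ\to\mathcal D$ is defined by the bundles $L_\kappa\boxtimes L_\kappa$, so the obstruction to lifting the pair to $Z^\circ$ is $\delta(\zeta)+\sigma\delta(\zeta)$. We conclude:
\begin{equation}\label{field}
\text{if $\delta(\zeta)$ is anti--invariant, some derivation $\partial$ of $O$ has $\partial\eps=0$ and $dy(\partial)=\zeta$.}
\end{equation}
Derivations are taken over $\C$. By \ref{facts}(d), each of them is regular on $\widetilde S$.

\smallskip\noindent{\em Step 2: $y$ extends to a morphism on $\widetilde S$.}
The map $y$ is defined outside finitely many closed points of $\widetilde S$. Suppose that $x$ is one of them, with local ring $(O_x,\lie m_x)$. Let $\cA'$ be the reflexive extension of $y^*\cA$ to $\widetilde S$. The image of $\lie g\otimes\cO$ in $\cA'$ has finite colength and vanishing $H^1$. Hence $\cA'$ is generated by global sections.

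A derivation $\partial$ of $O_x$ induces a linear form $\bar\partial$ on $\lie m_x/\lie m_x^2$. If $\partial\eps=0$, then the derivative of the initial form of $\eps\in\lie m_x$ in the direction $\bar\partial$ is zero. This confines $\bar\partial$ to a proper subspace. Since $O_x$ is regular, we can choose a derivation $\partial'$ with $\bar\partial'$ outside that subspace.

Line bundles on the punctured spectrum of $O_x$ are trivial, so $y$ lifts there to $G/N^+$. Therefore $dy(\partial')$ lifts to an element of the stalk $\cA'_x$. Express this element through global sections of $\cA'$, and apply \eqref{field} to their images in $y^*T_X$, for which $\delta=0$. We obtain a derivation $\partial$ of $O_x$ with $\partial\eps=0$ and $dy(\partial)=dy(\partial')$. Then $\partial''=\partial'-\partial$ satisfies $dy(\partial'')=0$ and does not preserve $\lie m_x$.

Let $f_i\in O_x$ be homogeneous coordinates of $y$ in a projective embedding of $X$, chosen without common factor. They generate an $\lie m_x$--primary ideal. Since $\partial''$ kills their ratios, $\partial''f_i=hf_i$ for a rational function $h$ independent of $i$, and $h\in O_x$ because the $f_i$ have no common factor. So $\partial''$ preserves this ideal, and hence its radical $\lie m_x$. This is a contradiction.

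\smallskip\noindent{\em Step 3: $y$ is constant on every exceptional curve.}
Suppose that $y$ is not constant on the exceptional curve $C$. Since $T_C\cong\cO_C(-C)$, the differential of $y|_C$ is a non--zero section of $y^*T_X(C)|_C$. As $H^1(\widetilde S,y^*T_X)=0$, it lifts to a section $\zeta$ of $y^*T_X(C)$, and $\zeta$ has a pole along $C$. The class $\delta(\zeta|_{S^\circ})$ comes from
$$\lie h\otimes H^1(\widetilde S,\cO(C))=\lie h\otimes H^1(C,\cO_C(C)),$$
which is killed by $\eps$. By \eqref{odd} and \eqref{field}, $\zeta=dy(\partial)$ for a derivation $\partial$ of $O$. But $\partial$ and $y$ are regular on $\widetilde S$, so $\zeta$ has no pole. This is again a contradiction.

\smallskip
By Steps 2 and 3 and the normality of $S$, the maps $y$ and $y\sigma$ extend to $S$. The pull--back of $L_\rho\boxtimes L_\rho$ to $S$ is generated by $H_0(\rho,\rho)$, and its tautological trivialization over $S^\circ$ extends to $S$. Thus $H_0(\rho,\rho)$ generates the unit ideal of $O$, contrary to $D\cap Z^\circ=\emptyset$.
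\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{dual} it is enough to prove the assertions about leading terms.

For (i) take $\Lambda=\Lambda_0$. Since $\overline Z$ is Cohen--Macaulay, Proposition \ref{nodiv} gives $\cO(\overline Z)=\cO(\overline Z\cap Z^\circ)$. By \eqref{open} this is the required equality.

For (ii) we may assume that $\eta\ne0$ and $0<j<k$. Take $\Lambda=\Lambda_0\oplus\Z(\eta,0)$, and let $s\in\Gamma_d(\lambda,\mu)$. For $0\le i\le k$, let $s_i$ be the copy of $s$ in the summand of \eqref{open} indexed by $(\lambda-i\eta,\mu+i\eta)$. The functions $s_0$ and $s_k$ are regular on $\overline Z$, the second by \eqref{flip}, and
\begin{equation}\label{power}
s_j^k=s_0^{k-j}s_k^j.
\end{equation}
We have to show that $s_j$ is regular on $\overline Z$. Since $\overline Z$ is Cohen--Macaulay, it suffices to check this at the generic point of each prime divisor $D\subset\overline Z\setminus Z^\circ$.

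We claim that $s_0s_k$ vanishes on $D$. The grading by $\Lambda/\Lambda_0\cong\Z$ defines an action of $\C^\times$ on $Z$ with quotient $Z_{\Lambda_0}$. It preserves $D$, which is a component of $Z\setminus Z^\circ$. Lift $s_0$ and $s_k$ to elements of $R_\Lambda$ of weights $k$ and $-k$. Where their product is non--zero, the fibers of the quotient map are one--dimensional orbits. If $D$ met this open set, its image would have codimension two in $Z_{\Lambda_0}$. But $\eps$ and $H_0(\rho,\rho)$ vanish on the image, so Proposition \ref{nodiv} excludes this. The claim follows.

By \eqref{power}, $s_j^k$ lies in the maximal ideal of $\cO_{\overline Z,D}$. Hence $s_j$ lies in the Jacobson radical of the normalization of that ring. By Lemma \ref{rees} and \ref{facts}(c), we get $s_j\in\cO_{\overline Z,D}$. \hfill\qedsymbol

\section{Proof of Proposition \ref{lcprop}}\label{ffour}

In this section $\lie g$ is of type $F_4$, so $N=24$. We construct two sections of $L_{\omega_i}\boxtimes L_{\omega_i}$ for each $i$, and then compute one coefficient of a power of their product modulo $p$. All constructions are made over $\Q$.

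\subsection{}\label{setup}
We use Bourbaki's numbering, in which $\alpha_1,\alpha_2$ are long, and we write roots by their coefficients. The {\em level} of a weight is its coefficient at $\alpha_2$. The remaining simple roots generate a subgroup $L=SL_2\times SL_3$ of $G$.

Let $V=V(\omega_4)$. Its non--zero weights are the short roots. Its subspace $J$ of level two is the standard module for $SL_3$, with a basis $v_1,v_2,v_3$ of weights $1232$, $1231$, $1221$. We have
\begin{equation}\label{kill}
x_2^-v_1=x_2^-v_2=(x_2^-)^2v_3=0,\qquad[x_2^-,x_\theta^+]=0.
\end{equation}
We write $\times$ for the cross products $J\times J\to J^*$ and $J^*\times J^*\to J$, and $A^\#$ for the adjugate of a matrix $A$.

Let $\lie u\subset\lie n^-$ be spanned by the $x^-_\alpha$ with $\alpha$ of positive level, and let $U=\exp\lie u$. The decomposition of $\lie u$ by levels is
$$\lie u=(\C^2\otimes S^2J^*)\oplus S^2J\oplus\C^2$$
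as an $L$--module. Accordingly we write $\xi\in\lie u$ as $(A,B;\,C;\,r,z)$, with $A,B,C$ symmetric $3\times3$ matrices. The entries of $A$ belong to the roots of level one which do not involve $\alpha_1$, and $A_{33}$ belongs to $\alpha_2$. The coordinate $z$ belongs to $\theta$. We denote the rows of $A,B$ by $A_i,B_i\in J^*$.

The bracket from level one to level two is non--zero, and equivariance determines it up to a scalar. Hence multiplying $\exp\xi$ on the right by $\exp(x_2^-)$ has the following effect on $A,B,C$:
\begin{equation}\label{right}
A_{33}\mapsto A_{33}+1,\qquad C\mapsto C+c_0\,\partial B^\#/\partial B_{33},\qquad c_0\ne0.
\end{equation}

Every element of $N^-$ is uniquely of the form $\exp(\xi)\exp(qx_1^-)\,n$, where $n\in SL_3$ fixes $v_3$ and
$$nv_1=v_1+n_{12}v_2+n_{13}v_3,\qquad nv_2=v_2+n_{23}v_3.$$
This gives $24$ coordinates on the open cell $N^-o$, one for each positive root. The restriction of a section in $H_d(\lambda,\mu)$ to $\{o\}\times N^-o$ is a polynomial with no terms of degree less than $d$. We call its part of degree $d$ the {\em initial form}.

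\subsection{The weights $\omega_4$ and $\omega_1$}
A symmetric bilinear form on $V(\lambda)$ which vanishes on the summand $V(2\lambda)$ of $S^2V(\lambda)$ lies in $H_2(\lambda,\lambda)$. We apply this to the components of the two projections
$$\varphi:S^2V\to V\to J,\qquad\varphi':S^2\lie g\to V(2\omega_4)\to S^2J,$$
in which the second arrows project onto the top level. Both maps are $U$--invariant and $L$--equivariant.

For $v,v'\in J$, the polynomial $\varphi(v,\exp(\xi)v')$ has level two in $\xi$, so it is the sum of a term linear in $C$ and a term quadratic in $(A,B)$. By Pieri's rule there is one $L$--covariant of each kind, and
\begin{equation}\label{phi}
\varphi(v,\exp(\xi)v')=c_1\,C(v\times v')+c_2\,(Av\times Bv'+Av'\times Bv).
\end{equation}
The constants are not both zero, since $\varphi$ is non--zero and $U$--invariant. For $(v,v')=(v_3,v_1)$ the left side is unchanged by \eqref{right}, because of \eqref{kill}, while each of the two covariants changes. So $c_1c_2\ne0$.

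In the same way, for $x,x'$ in the two--dimensional top level of $\lie g$,
$$\varphi'(x,\exp(\xi)x')=c_3\,(x\wedge x')\,C+c_4\,\#(B_x,B_{x'}).$$
Here $\#(\ ,\ )$ is the polarization of the adjugate, and $x\mapsto B_x$ is the equivariant parametrization of the pencil spanned by $A$ and $B$, with $B_x=B$ for $x=x^+_\theta$. Taking $x'=x_\theta^+$ and $x=x^+_{\theta-\alpha_1}$ and using \eqref{right}, we get $c_3c_4\ne0$.

We have obtained sections $\fa_i\in H_2(\omega_4,\omega_4)$ and $\fm_{ij}\in H_2(\omega_1,\omega_1)$ whose initial forms are
\begin{equation}\label{am}
\fa_i:\ \ c_1n_{12}C_{i3}+(\text{terms without }n_{12}),\qquad\qquad\fm_{ij}:\ \ \pm c_3\,qC_{ij}+c_4B^\#_{ij}.
\end{equation}

\subsection{}\label{pairing}
Let $\langle\ ,\ \rangle$ be the invariant symmetric form on $V$. Consider the bilinear form $\Pi(v,v')=\langle v,\exp(\xi)v'\rangle$ on $J$, and put
$$f=\sum_{k,l=1}^3C_{kl}\,B_k\times A_l\in J.$$

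\begin{lem}
After rescaling $r$ and $z$, we have $\Pi(v,v')=Q(v,v')+c_5\,f\cdot(v\times v')$, where $c_5\ne0$, the form $Q$ is symmetric with terms of degrees two and four only, and $Q-zA-rB$ does not involve $r$ or $z$.
\end{lem}

\begin{proof}
The polynomial $\Pi$ has level four, so its terms have degree two, three or four. Exchanging $v$ and $v'$ has the same effect as changing the sign of $\xi$. Hence the symmetric part $Q$ consists of the terms of even degree, and the skew part is cubic. By equivariance, the terms involving $r,z$ form a multiple of $zA+rB$ for suitably scaled $r,z$, and the cubic term is a multiple of $f\cdot(v\times v')$.

If $\gamma$ and $\gamma-\alpha$ are short roots, then $x_\alpha^-$ maps $V_\gamma$ onto $V_{\gamma-\alpha}$. The chain $1221$, $1121$, $-1221$ shows that $\langle v_3,x_\theta^-x_2^-v_3\rangle\ne0$, so the first multiple is non--zero. The chain $1221$, $1121$, $0011$, $-1231$ shows that
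$$\langle v_2,\,x^-_{1242}\,x^-_{1110}\,x_2^-v_3\rangle\ne0.$$
So $\Pi(v_2,v_3)$ is not invariant under right multiplication by $\exp(x_2^-)$, whereas $\Pi(v_3,v_2)$ is invariant by \eqref{kill}. Thus $\Pi$ is not symmetric, and $c_5\ne0$.
\end{proof}

\subsection{The weight $\omega_3$}
For $g,g'\in G$ put
$$\fb(g,g')=\sum_{i,j=1}^2(-1)^{i+j}\,\langle gv_i,g'v_j\rangle\,\varphi(gv_{3-i},g'v_{3-j})\in J.$$
Since $v_1\wedge v_2$ is a highest weight vector of weight $\omega_3$, the components $\fb_i$ are sections of $L_{\omega_3}\boxtimes L_{\omega_3}$.

We claim that they lie in $H_4(\omega_3,\omega_3)$. The sum is the polarized determinant of two $2\times2$ matrices, and symmetric and skew matrices are orthogonal for this pairing. Write $g'=g\exp x$. Both symmetric parts are $O(x^2)$, because every non--zero vector in the plane spanned by $v_1,v_2$ is conjugate to $v_1$. Both skew parts are $O(x)$. The skew part of the first matrix is $\langle v_1,\sinh(x)v_2\rangle$, and this is $O(x^3)$ because $\omega_3$ is not a root. The claim follows.

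The action of $x_\theta^-$ on the second copy of $X$ lowers the order of vanishing by at most one, and on the open cell it is a multiple of $\partial/\partial z$. We thus get sections $\fb'_i=\partial\fb_i/\partial z$ in $H_3(\omega_3,\omega_3)$. By Lemma \ref{pairing},
$$\fb'=\sum_{i,j=1}^2(-1)^{i+j}A(v_i,v'_j)\,\varphi(v_{3-i},\exp(\xi)v'_{3-j}),$$
where we may take $v_1'=v_1+(n_{13}-n_{12}n_{23})v_3$ and $v_2'=v_2+n_{23}v_3$. The same vectors can be used for $\fb$, so the initial forms of $\fb$ and $\fb'$ do not involve $n_{12}$. By \eqref{phi}, the initial form of $\fb'$ at $n_{13}=0$ is
$$c_1n_{23}\,CAv_1+2c_2\bigl((A_{22}A_1-A_{12}A_2)\times B_1+(A_{11}A_2-A_{12}A_1)\times B_2\bigr).$$
Its last two components are
\begin{equation}\label{bb}
\fb'_2:\ \ c_1n_{23}(CA)_{21}-2c_2\det(A_1,A_2,B_1),\qquad\qquad\fb_3':\ \ c_1n_{23}(CA)_{31}.
\end{equation}

\subsection{The weight $\omega_2$}
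Put $\fe=Qf\in J^*$. The skew part of the adjugate of $\Pi$ is given by the vector $\pm c_5\fe$. So each component $\fe_i$ is a linear combination of functions $\langle w,\exp(\xi)w'\rangle$ with $w,w'\in\bigwedge^2J\subset\bigwedge^2V$.

By the defining relations of $V(\omega_2)$, a polynomial on $N^-$ is a section of $L_{\omega_2}$ exactly when it is killed by the right derivatives $x_1^-$, $(x_2^-)^2$, $x_3^-$, $x_4^-$. By \eqref{kill}, the square of every $L$--conjugate of $x_2^-$ kills $\bigwedge^2J$. Hence each coordinate of the map $u\mapsto uw$ on $U$, pulled back to $N^-=U(N^-\cap L)$, is such a section. It follows that $\langle u_1w,u_2w'\rangle=\langle w,u_1^{-1}u_2w'\rangle$ is a section of $L_{\omega_2}\boxtimes L_{\omega_2}$.

The polynomial $\fe$ has no terms of degree less than five. So $\fe_i\in H_5(\omega_2,\omega_2)$ and $\fe_i'=\partial\fe_i/\partial z\in H_4(\omega_2,\omega_2)$, and we have
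\begin{equation}\label{ee}
\fe=z\,Af+r\,Bf+(\text{terms without }r,z),\qquad\qquad\fe'=Af.
\end{equation}

\subsection{}\label{coeff}
The product
$$\fm_{11}\,\fm_{12}\;\fa_1\,\fa_2\;\fb_2\,\fb_3'\;\fe_3\,\fe_3'$$
lies in $H_{24}(2\rho,2\rho)$, since $2+2+2+2+4+3+5+4=24$. Let $F$ be its restriction to $\{o\}\times N^-o$. This polynomial is an eigenvector for $T$. Let $\mathbf x$ be the product of the $22$ coordinates other than $n_{12}$ and $n_{13}$.

\begin{lem}
For every sufficiently large prime $p$, the coefficient of $(n_{12}^2\,\mathbf x)^{p-1}$ in $F^{p-1}$ is non--zero modulo $p$.
\end{lem}

\begin{proof}
The monomial has degree $24(p-1)$. So we may replace the eight factors by their initial forms, which we denote by the same letters, and we may put $n_{13}=0$. The variable $n_{12}$ occurs only in $\fa_1$ and $\fa_2$. By \eqref{am}, the coefficient is a non--zero multiple of $\tau(g)$, taken in the remaining $22$ variables, where
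$$g=C_{13}C_{23}\;\fm_{11}\fm_{12}\;\fb_2\fb_3'\;\fe_3\fe_3'.$$

Lemma \ref{tau} allows three operations. We may reduce one factor modulo another. We may {\em delete} a variable which is itself a factor, setting it to zero in the other factors. Finally, if $k$ variables occur only in $k$ factors, each of degree at most one in them, we may {\em eliminate} these variables, replacing the $k$ factors by their Jacobian determinant. We ignore non--zero constants.

\begin{enumerate}
\item Delete $C_{13}$ and $C_{23}$.
\item Eliminate $r,z$ from $\fb_2,\fe_3$. By \eqref{ee} the determinant is congruent to $\fb_2'\cdot(Bf)_3$ modulo the factor $\fe'_3=(Af)_3$. The product becomes $\fm_{11}\fm_{12}\,\fb_2'\fb_3'\,(Af)_3(Bf)_3$.
\item By \eqref{bb}, $\fb_3'$ is now $n_{23}C_{33}A_{13}$. Delete these three variables. Then $\fb_2'$ becomes $h=\det(A_1,A_2,B_1)$, and the sum defining $f$ runs only over $k,l\le2$.
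\item The variable $A_{33}$ occurs only in $(Af)_3=A_{23}f_2+A_{33}f_3$. Eliminating it replaces this factor by $f_3$. Modulo $f_3$, the factor $(Bf)_3$ becomes $h'=B_{13}f_1+B_{23}f_2$.
\item Eliminate $q,B_{33}$ from $\fm_{11},\fm_{12}$. The determinant is $B_{12}C_{11}+B_{22}C_{12}$.
\end{enumerate}

From now on $A,B,C$ denote the upper left $2\times2$ blocks. Put $a=(0,A_{23})^t$ and $b=(b_1,b_2)^t=(B_{13},B_{23})^t$, and let $M=BA^\#$. We are left with the product $(BC)_{21}\,f_3\,h\,h'$ in twelve variables, where
$$f_3=(BCA)_{12}-(BCA)_{21},\qquad h=b_1\det A-A_{23}M_{12},\qquad h'=b\wedge(BCa-ACb).$$

The three entries of $C$ occur only in $(BC)_{21}$, $f_3$ and $h'$, and linearly. Up to sign, $f_3$ is the determinant of the three symmetric matrices $C,A^\#,B^\#$, viewed as vectors with three coordinates. The form $(BC)_{21}$ takes the values $M_{21}$ at $C=A^\#$ and $0$ at $C=B^\#$. So eliminating $C$ gives $M_{21}h''$, where
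$$h''=h'|_{C=B^\#}=b_1A_{23}\det B+b\wedge Mb.$$

The variables $A_{23},b_1,b_2$ now occur only in $hh''$. Since $\det A\det B=\det M$, we have
$$M_{12}\,h''\equiv(M_{11}b_1+M_{12}b_2)(M_{22}b_1-M_{12}b_2)\pmod h.$$
The determinant of $h$ and the two linear forms on the right is $\pm M_{12}^2\tr M$. Apply Lemma \ref{tau} over the field of rational functions in the entries of $A$ and $B$. It allows us to replace $hh''$ by $M_{12}\tr M$. What remains is the product of
$$M_{12}=A_{11}B_{12}-B_{11}A_{12},\qquad M_{21}=A_{22}B_{12}-B_{22}A_{12},\qquad\tr M=A_{11}B_{22}+A_{22}B_{11}-2A_{12}B_{12}.$$

The first two factors are linear forms in $A_{12},B_{12}$, so the last term of $\tr M$ does not contribute, for reasons of degree. Eliminating $A_{12},B_{12}$ leaves $(A_{11}B_{22})^2-(A_{22}B_{11})^2$. For odd $p$, the value of $\tau$ on this polynomial is $\pm\binom{p-1}{(p-1)/2}$, which is non--zero modulo $p$.
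\end{proof}

\subsection{End of the proof}
Let $dx$ be the product of the differentials of the $24$ coordinates, and consider the rational form
$$\Omega=\frac{n_{12}\,dx}{n_{13}F}.$$
We claim that $\Omega$ has at most a simple pole along every prime divisor on every smooth birational model of $X$. After spreading out the model and the divisor, it is enough to prove this over finite fields of large characteristic $p$.

Let $\mathcal C$ be the Cartier operator on top forms. It satisfies $\mathcal C(g^p\omega)=g\,\mathcal C(\omega)$. It sends $\prod x_i^{m_i-1}dx$ to $\prod x_i^{m_i/p-1}dx$ if $p$ divides every $m_i$, and to zero otherwise \cite[Section 1.3]{BrK}. Give each coordinate the weight of its positive root. By Lemma \ref{coeff}, $n_{13}F$ has weight $2\rho+\alpha_4$. Therefore
$$\mathcal C\bigl(n_{12}(n_{13}F)^{p-1}dx\bigr)=g\,dx$$
for a polynomial $g$ of weight $\alpha_4$. The only monomial of that weight is $n_{12}$, and its coefficient in $g$ is non--zero by Lemma \ref{coeff}. Thus $\mathcal C(\Omega)$ is a non--zero multiple of $\Omega$. But $\mathcal C$ takes a pole of order $m$ to a pole of order at most $\lceil m/p\rceil$, so $m\le1$. This proves the claim.

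Hence every divisorial valuation $w$ whose center meets the open cell satisfies
\begin{equation}\label{ineq}
w(F)+w(n_{13})\le\ld(w)+w(n_{12}).
\end{equation}

The ideal $\lie a$ is $G$--stable and $X\times X=G\times_{\mathbf B}X$. So it suffices to prove that the restriction $\lie a_0$ of $\lie a$ to $\{o\}\times X$ is log canonical. This can be tested on a $\mathbf B$--equivariant log resolution, and hence on $\mathbf B$--invariant valuations $w$. The center of such a valuation contains $o$, so \eqref{ineq} applies.

The functions $n_{12}$ and $n_{13}$ are the ratios of the coefficients of $v_2$ and $v_3$ in $gv_1$ to the coefficient of $v_1$. A suitable element of the root subgroup of $\alpha_3$ therefore takes $n_{12}$ to $n_{12}+n_{13}$. Invariance gives $w(n_{12}+n_{13})=w(n_{12})$, so $w(n_{13})\ge w(n_{12})$. We conclude from \eqref{ineq} that $w(\lie a_0)\le w(F)\le\ld(w)$. \hfill\qedsymbol

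\section{Application to Schur positivity}\label{appl}

\subsection{}
Restricting the maps of Theorem \ref{main} to $\lie g$ compares the tensor products of any number of modules whose highest weights lie on a line.

\begin{thm}\label{schur}
Let $\lie g$ be of type $F_4$ and let $\mu,\eta\in P$. Let $a_1\ge\dots\ge a_m$ and $b_1\ge\dots\ge b_m$ be integers with the same sum, such that $a_1+\dots+a_i\ge b_1+\dots+b_i$ for all $i$. If the weights $\mu+a_i\eta$ are dominant, then so are the weights $\mu+b_i\eta$, and there is a surjective map of $\lie g$--modules
$$V(\mu+b_1\eta)\otimes\cdots\otimes V(\mu+b_m\eta)\to V(\mu+a_1\eta)\otimes\cdots\otimes V(\mu+a_m\eta)\to0.$$
\end{thm}

\begin{proof}
One passes from $(a_i)$ to $(b_i)$ by steps which replace two entries $a>b$ by $a-1$ and $b+1$. Each step preserves dominance, since the dominant chamber is convex. For one step, apply Proposition \ref{lcprop} and Theorem \ref{main}(ii) to the pair $(\mu+a\eta,\mu+b\eta)$ with $k=a-b$ and $j=1$, and tensor with the remaining factors.
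\end{proof}

The sequences $(2,0)$ and $(1,1)$, with $\eta=\kappa-\mu$, give the second theorem of the introduction. Taking $\mu=0$ and $\eta=\omega_i$ proves the conjecture of \cite{CFS} in type $F_4$ whenever the total weight is a multiple of a fundamental weight.

\begin{rem}
The restriction to a line enters through \eqref{power}, which shows that $s_j$ is integral over the ring of leading terms. For a general pair satisfying the inequalities of \cite{CFS} we have no such equation. That case remains open in type $F_4$.
\end{rem}

\end{document}
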